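\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\G{{\mathbb G}}
\def\H{{\rm H}}
\def\AA{{\rm A}}
\def\DD{{\rm D}}
\def\EE{{\rm E}}
\def\RR{{\rm R}}
\def\WW{{\rm W}}
\def\Br{{\rm Br}}
\def\Tr{{\rm Tr}}
\def\Nm{{\rm N}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\Aff{{\rm Aff}}
\def\cores{{\rm cores}}
\def\ov{\overline}
\def\lra{\longrightarrow}
\def\la{\langle}
\def\ra{\rangle}

\title{Tits algebras of groups of type $\EE_6$ and $\EE_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\baselineskip=15pt
\maketitle

\section*{Introduction}

Let $k$ be a field of characteristic $0$. A simply connected $k$-group
of inner type $\EE_6$ has a $27$-dimensional representation over the
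algebraic closure of $k$. The obstruction to defining it over $k$ is a
central simple algebra, the Tits algebra of the group \cite{T2}. Its
exponent divides $3$ and its index divides $27$. In the same way the
$56$-dimensional representation attaches to a group of type $\EE_7$ an
algebra of exponent dividing $2$ and index dividing $8$. These bounds
are attained over suitable fields \cite{Me}. The realisation problem
asks whether every algebra satisfying them is Brauer equivalent to a
Tits algebra. For algebras of prime index the answer is known to be
positive \cite{T1}.

We show that the answer is negative for each of the remaining indices
$9$, $27$, $4$ and $8$, because of an obstruction in Galois cohomology
of degree $4$. The class $t$ of a Tits algebra of type $\EE_6$
satisfies $t\cup t=0$. If $\sqrt{-1}\in k$, then the class of a Tits
algebra of type $\EE_7$ has zero divided square: when it is written as
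a sum of quaternion symbols $s_i$, we have $\sum_{i<j}s_i\cup s_j=0$.
A similar relation shows that an algebra of degree $8$ and exponent $2$
over a cubic extension of $k$, with trivial corestriction, need not
come from a trialitarian group of type $\DD_4$.

For $\EE_7$, over fields containing $\sqrt{-1}$, we determine the Tits
algebras exactly in two situations. Over any such field, {\it a
division algebra of degree $4$ and exponent $2$ is equivalent to a Tits
algebra of type $\EE_7$ if and only if it is cyclic}. If the
cohomological $2$-dimension of the field is at most $2$, then {\it
every algebra of exponent $2$ and index at most $8$ is equivalent to a
Tits algebra of type $\EE_7$}; this fails in dimension $3$. We do not
obtain a necessary and sufficient condition over arbitrary fields for
$\EE_6$, nor for $\EE_7$ in index $8$.

The closest earlier work that we know of concerns isotropic groups.
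Qu\'eguiner-Mathieu and Tignol \cite[Cor. 2.1]{QT} characterised the
biquaternion algebras $D$ for which ${\rm M}_3(D)$ has an orthogonal
involution with trivial discriminant and Clifford invariant. By
\cite{PS} this describes the Tits algebras of index $4$ of isotropic
groups of type $\EE_7$; an example in cohomological dimension $2$ is
given in \cite{Ce}. Our results include anisotropic groups, to which
this method does not apply. The negative answer in index $8$ can also be
deduced from the existence of indecomposable algebras and the fact that
a group of type $\EE_7$ acquires a subgroup of type $\DD_6+\AA_1$ over
an extension of odd degree, cf. \cite{Pe}. That argument excludes no
product of three quaternion algebras. The form of our obstruction has a
model in topology: the instanton number of a bundle under an adjoint
group is determined modulo $\Z$ by the square of its class in degree
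$2$, as in 't~Hooft's theory of twisted bundles.

In Section \ref{one} we restate the problem in terms of torsors under
tori, which is enough to treat $\EE_6$ in Section \ref{two}. For
$\EE_7$ and $\DD_4$ the obstruction is obtained in Section \ref{three}
by computing the fourth Stiefel--Whitney class of the Killing form in
two ways. In Section \ref{four} we construct groups of type $\EE_7$ from
seven quaternion algebras indexed by the points of the Fano plane. To
reach index $8$ we let the Galois group act on this plane. The results
are put together in Section \ref{five}, where Theorem \ref{main} is
proved with the help of the cyclicity criterion of Rost, Serre and
Tignol \cite{RST}.

\section{Tits classes and maximal tori} \label{one}

All fields have characteristic $0$. We write $\Gamma$ for the absolute
Galois group of $k$, and $\H^i(k)$ for $\H^i(k,\Z/2)$. A {\it symbol}
is a class $(a,b)=(a)\cup(b)\in\H^2(k)$, where $a,\,b\in k^*$; it may
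be zero.

\medskip

Let $\RR$ be a root system of type $\DD_4$, $\EE_6$ or $\EE_7$, with
the scalar product such that $(\alpha,\alpha)=2$ for $\alpha\in\RR$.
Let $\WW$ be its Weyl group, and let $Q\subset P$ be the root and
weight lattices. Let $G$ be the split adjoint group of type $\RR$, let
$\tilde G$ be its simply connected covering, and let $Z$ be the centre
of $\tilde G$. We identify roots with coroots, so that $P$ and $Q$ are
the cocharacter lattices of split maximal tori of $G$ and $\tilde G$.

By a {\it Tits class} of type $\RR$ we mean an element of the image of
the boundary map
$$\delta:\H^1(k,G)\lra\H^2(k,Z).$$
For $\EE_6$ we have $Z\simeq\mu_3$, and for $\EE_7$ we have $Z=\mu_2$.
In these cases the Tits classes are the Brauer classes of the Tits
algebras of the inner forms of $\tilde G$, see
\cite[\S\S 27, 31]{KMRT}. Recall that all forms of type $\EE_7$ are
inner. For $\DD_4$ we have $Z\simeq\mu_2\times\mu_2$, and a Tits class
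is a pair $(t_1,t_2)$ such that $t_1$, $t_2$ and $t_1+t_2$ are the
classes of the three Tits algebras of degree $8$ of an inner form.

A continuous homomorphism $\varphi:\Gamma\to\WW$ turns $P$ and $Q$ into
the cocharacter lattices of $k$-tori $T_\varphi$ and
$\tilde T_\varphi$. Since $\WW$ acts trivially on $P/Q$, there is an
exact sequence
\begin{equation}
1\lra Z\lra\tilde T_\varphi\lra T_\varphi\lra 1. \label{tori}
\end{equation}

\begin{lem} \label{crit}
An element $t\in\H^2(k,Z)$ is a Tits class if and only if, for some
$\varphi$, it is the boundary of an element of $\H^1(k,T_\varphi)$,
that is, it goes to zero in $\H^2(k,\tilde T_\varphi)$.
\end{lem}
{\em Proof} Every maximal $k$-torus of $G$, together with its inverse
image in $\tilde G$, gives a sequence of the form (\ref{tori}). By
Steinberg's theorem \cite[Thm. 11.1]{St} every element of $\H^1(k,G)$
comes from a maximal $k$-torus of $G$, so the condition is necessary.
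By the theorem of Gille \cite{Gi} and Raghunathan \cite{Ra} every
$\varphi$ comes from a maximal $k$-torus of the split group, so the
condition is sufficient. QED

\medskip

A $1$-dimensional $k$-torus is the norm one torus $S_a$ of
$k[x]/(x^2-a)$ for some $a\in k^*$.

\begin{lem} \label{rank1}
The group $\H^1(k,S_a)$ is annihilated by $2$. The kernel of
$\H^2(k,\mu_2)\to\H^2(k,S_a)$ consists of the symbols $(a,b)$,
$b\in k^*$.
\end{lem}
{\em Proof} Let $K=k[x]/(x^2-a)$. The sequence
$1\to S_a\to R_{K/k}\G_m\to\G_m\to 1$ and Hilbert's Theorem 90 show
that $\H^1(k,S_a)=k^*/\Nm(K^*)$, and that $\H^2(k,S_a)$ injects into
$\Br(K)$. Hence the kernel in question consists of the classes split by
$K$. QED

\begin{cor} \label{test}
Let $\RR$ be $\DD_4$ or $\EE_7$. The image of any symbol under any
homomorphism $\mu_2\to Z$ is a Tits class.
\end{cor}
{\em Proof} In these cases $-1\in\WW$. For the symbol $(a,b)$ let
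$\varphi:\Gamma\to\{\pm1\}\subset\WW$ be the character defined by $a$.
Then $\tilde T_\varphi$ is a product of copies of $S_a$, and we apply
Lemmas \ref{crit} and \ref{rank1}. QED

\section{The case of $\EE_6$} \label{two}

\begin{theo} \label{E6}
If $t\in\H^2(k,\mu_3)$ is a Tits class of type $\EE_6$, then
$t\cup t=0$ in $\H^4(k,\mu_3^{\otimes2})$.
\end{theo}
{\em Proof} By Lemma \ref{crit}, $t$ is the boundary of some
$\xi\in\H^1(k,T)$, where $T=T_\varphi$. Let
$$\eta\in\H^2(k,T[3])=\H^2(k,P\otimes\mu_3)$$
be the boundary of $\xi$ for the multiplication by $3$ on $T$. Since
$3P\subset Q$, this multiplication factors through $\tilde T_\varphi$.
It follows that $t$ is the image of $\eta$ under the map induced by the
projection $\pi:P\to P/Q\simeq\Z/3$.

Consider the integral bilinear form on $P$ given by
$$B(x,y)=\sum_{\alpha\in\RR/\pm1}(\alpha,x)(\alpha,y).$$
It is $\WW$-invariant, hence proportional to the scalar product. There
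are $36$ pairs of opposite roots, so on comparing traces we find
$B(x,y)=12(x,y)$. In particular, $B(x,y)$ is divisible by $3$ if $x$ or
$y$ is in $Q$. A minuscule weight $\omega$ generates $P/Q$, and
$B(\omega,\omega)=12\cdot\frac{4}{3}=16$. Therefore,
$B(x,y)\equiv\pi(x)\pi(y)$ modulo $3$. Viewing $B$ as an element of
$\H^0(k,{\rm Hom}(P\otimes P,\Z))$ we obtain
$$t\cup t=B\cup\eta\cup\eta.$$

Let $k_\alpha$ be the fixed field of the stabiliser of $\{\pm\alpha\}$
in $\Gamma$. Then $B$ is the sum of
$\cores_{k_\alpha/k}(\alpha\otimes\alpha)$ over a set of
representatives of the $\Gamma$-orbits in $\RR/\pm1$. By the projection
formula
\begin{equation}
t\cup t=\sum\cores_{k_\alpha/k}
\big((\alpha\otimes\alpha)\cup\eta\cup\eta\big). \label{sum}
\end{equation}
Over $k_\alpha$ the root $\alpha$ defines a homomorphism from $T$ to a
$1$-dimensional torus $S$, and the class in brackets in (\ref{sum}) is
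the square of $\alpha_*(\eta)\in\H^2(k_\alpha,S[3])$. But
$\alpha_*(\eta)$ is the boundary of
$\alpha_*(\xi)\in\H^1(k_\alpha,S)$, so it is annihilated by $2$ by
Lemma \ref{rank1}. It is also annihilated by $3$, and hence all terms
of (\ref{sum}) are zero. QED

\section{The case when the centre has exponent $2$} \label{three}

In this section {\it we assume that $-1$ is a square in $k$}. We refer
to \cite{Lam} for the standard facts about quadratic forms. We write
$I^n(k)$ for the powers of the fundamental ideal of the Witt ring, and
use Merkurjev's theorem that the Clifford invariant is an isomorphism
$I^2(k)/I^3(k)\to\H^2(k)$. In particular, $\H^2(k)$ is generated by
symbols. Since $(a)\cup(a)=(a,-1)=0$, we have $t\cup t=0$ for every
$t\in\H^2(k)$.

The total Stiefel--Whitney class of $q=\la a_1,\ldots,a_n\ra$ is
$w(q)=\prod(1+(a_i))$. It equals $1$ for the hyperbolic plane
$\la1,1\ra$, so it depends only on the Witt class of $q$. The following
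divided square is well known, cf. \cite{K3}.

\begin{lem} \label{gamma}
There is a map $\gamma:\H^2(k)\to\H^4(k)$ such that for any symbols
$s_1,\ldots,s_n$ we have
$$\gamma(s_1+\ldots+s_n)=\sum_{i<j}s_i\cup s_j.$$
If $q\in I^2(k)$, then $w_2(q)$ is the Clifford invariant of $q$, and
$w_4(q)=\gamma(w_2(q))$.
\end{lem}
{\em Proof} Since squares vanish, we have
$w(\la c,ca,cb,cab\ra)=1+(a,b)$ for any $a,\,b,\,c\in k^*$. Hence $w$
is trivial on $I^3(k)$, and on $I^2(k)$ it depends only on the Clifford
invariant. If this invariant is $\sum s_i$, then $w(q)=\prod(1+s_i)$.
QED

\begin{theo} \label{E7}
{\rm (i)} If $t$ is a Tits class of type $\EE_7$, then $\gamma(t)=0$.

{\rm (ii)} If $(t_1,t_2)$ is a Tits class of type $\DD_4$, then
$t_1\cup t_2=0$.
\end{theo}
{\em Proof} We consider $G$ over $k_0=\Q(\sqrt{-1})$. Choose a
$G$-torsor $U\to X$, where $U$ is an invariant open subset of a
representation of $G$ whose complement has codimension at least $4$.
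Every $G$-torsor over a field containing $k_0$ is the fibre at a point
of $X$. All cohomology below has coefficients in $\Z/2$. For $i\leq4$
the group $\H^i(X_\C)$ is the $i$-th cohomology group of the
topological classifying space $BG$ of $G(\C)$. The boundary of $U\to X$
is a class in $\H^2(X,Z)$. We denote its components by
$\tau_j\in\H^2(X)$; there is one for $\EE_7$, and there are two for
$\DD_4$.

Let $\kappa_0$ be the Killing form of the Lie algebra of $G$, and let
$\kappa$ be the quadratic bundle on $X$ obtained by twisting $\kappa_0$
by $U$. Set $q=\kappa\perp\kappa_0$. As $G$ is connected, $\kappa$ and
$\kappa_0$ have the same determinant. Thus the fibre $q_x$ at any
$x\in X(k)$ is in $I^2(k)$, and it is hyperbolic if the torsor $U_x$ is
trivial. The Stiefel--Whitney classes $w_i(q)\in\H^i(X)$, see
\cite[\S 1]{EKV}, specialise to $w_i(q_x)$. On $BG$ they become the
topological Stiefel--Whitney classes $\ov w_i$ of the adjoint bundle of
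the compact form.

Let us compute $\ov w_2$ and $\ov w_4$. The fibre of
$BG\to K(Z,2)$ is the $3$-connected space $B\tilde G$. Hence
$\H^i(BG)=\H^i(K(Z,2))$ for $i\leq3$, and the sequence
$$\H^4(K(Z,2))\lra\H^4(BG)\lra\H^4(B\tilde G)$$
is exact. Thus $\H^1(BG)=0$, the $\tau_j$ are a basis of $\H^2(BG)$,
their Bocksteins $\beta\tau_j$ are a basis of $\H^3(BG)$, and a class
in $\H^4(BG)$ that vanishes on $B\tilde G$ is a quadratic form in the
$\tau_j$.

For $\lambda\in P$ let $m(\lambda)$ be the number of positive roots
$\alpha$ such that $(\alpha,\lambda)$ is odd. The root space
decomposition shows that the pull-back of the total class $\ov w$ along
$\lambda:\G_m\to G$ is $(1+h)^{m(\lambda)}$, where $h$ generates
$\H^2(B\G_m)$. The pull-back of $\tau_j$ is $h$ times the $j$-th
component of the class of $\lambda$ in $P/Q$. The values of $m$ that we
need are as follows:
$$\begin{array}{c|cc}
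 & \lambda\ \text{a root} & \lambda\ \text{a minuscule weight}\\ \hline
\EE_7 & 32 & 27\\
\DD_4 & 8 & 6
\end{array}$$
A root subgroup $\SL_2\subset\tilde G$ induces an isomorphism on
$\pi_3$, so for a root $\lambda$ the map
$\H^4(B\tilde G)\to\H^4(B\G_m)$ is injective. Since $\binom{32}{2}$ and
$\binom{8}{2}$ are even, $\ov w_4$ vanishes on $B\tilde G$, and so is a
quadratic form in the $\tau_j$. The minuscule weights represent all
non-zero elements of $P/Q$, and $\binom{27}{2}$ and $\binom{6}{2}$ are
odd. Hence
\begin{equation}
\begin{array}{lll}
\ov w_2=\tau_1, & \ov w_4=\tau_1^2 & \text{for}\ \EE_7,\\[2pt]
\ov w_2=0, & \ov w_4=\tau_1^2+\tau_1\tau_2+\tau_2^2\quad &
\text{for}\ \DD_4.
\end{array} \label{sw}
\end{equation}

We now descend to $k_0$. For $i\leq3$ the group $\H^i(X_\C)$ has a
basis of classes defined on $X$. By the multiplicativity of the
Hochschild--Serre spectral sequence, an element of $\H^2(X)$ that
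vanishes on $X_\C$ comes from $\H^2(k_0)$, and an element of $\H^4(X)$
that vanishes on $X_\C$ can be written as
$$a+\sum b_j\cup\tau_j+\sum c_j\cup\beta\tau_j,$$
where $a\in\H^4(k_0)$, $b_j\in\H^2(k_0)$ and $c_j\in\H^1(k_0)$. We
apply this to the differences between $w_2(q)$, $w_4(q)$ and the right
hand sides of (\ref{sw}). Evaluation at a $k_0$-point with trivial
fibre shows that the constant terms are zero. The Bockstein map
vanishes on $\H^2(k)$, because symbols lift to $\H^2(k,\Z/4)$ when
$\sqrt{-1}\in k$. Squares vanish too. Therefore, for any field
$k\supset k_0$ and any $x\in X(k)$ the relation
$w_4(q_x)=\gamma(w_2(q_x))$ of Lemma \ref{gamma} reads
$$\gamma(t)=b_1\cup t\quad\text{for}\ \EE_7,\qquad\quad
t_1\cup t_2=b_1\cup t_1+b_2\cup t_2\quad\text{for}\ \DD_4,$$
where the $b_j$ do not depend on $k$ and $x$.

It remains to show that $b_j=0$. Let $u$ and $v$ be independent
variables. By Corollary \ref{test} there is a Tits class over
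$k_0(u,v)$ whose $j$-th component is $(u,v)$ and whose other component,
if there is one, is zero. We get $b_j\cup(u,v)=0$, and taking residues
at $v=0$ and $u=0$ gives $b_j=0$. QED

\section{Quaternion algebras on the Fano plane} \label{four}

In this section $\RR=\EE_7$. We recall the construction of this root
system from the Hamming code, see \cite[Ch. 5]{CS}. Let $F=\F_2^3$, and
let $\Aff$ be the $4$-dimensional space of affine functions
$F\to\F_2$. Such a function is determined by its values on
$F\setminus\{0\}$. Take an orthogonal basis $e_x$,
$x\in F\setminus\{0\}$, with $(e_x,e_x)=2$. Then $P$ consists of the
vectors $\frac{1}{2}\sum n_xe_x$, $n_x\in\Z$, such that
$n_x\equiv f(x)$ modulo $2$ for some $f\in\Aff$, and $Q$ is given by
$f(0)=0$. Thus for $Q_0=\bigoplus\Z e_x$ we have $P/Q_0=\Aff$, and the
map $P/Q_0\to P/Q=\Z/2$ is $f\mapsto f(0)$. The group of signed
permutations
$$N=\{\pm1\}^7\rtimes\GL(F)$$
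preserves $Q$. The automorphism group of $Q$ is $\WW$, so $N$ is a
subgroup of $\WW$. Its index is $135$.

Suppose that $\Gamma$ acts linearly on $F$, and let $k_x$ be the fixed
field of the stabiliser of $x\in F$. For $c\in\H^2(k,\Aff)$ we denote
by $c(x)\in\H^2(k_x)$ the class obtained by restricting $c$ to $k_x$
and evaluating at $x$.

\begin{lem} \label{fano}
If $c(x)$ is a symbol for every $x\not=0$, then $c(0)$ is a Tits class
of type $\EE_7$. Conversely, after an extension of $k$ of odd degree
every Tits class of type $\EE_7$ is obtained in this way, with $\Gamma$
acting on $F$ through a $2$-group.
\end{lem}
{\em Proof} Let $\varphi:\Gamma\to N$ be any homomorphism, and let
$T_0$ be the torus with cocharacter lattice $Q_0$. Then
$$T_0=\prod R_{k_x/k}(S_{a_x})$$
for some $a_x\in k_x^*$, where $x$ ranges over representatives of the
$\Gamma$-orbits in $F\setminus\{0\}$. There is an exact sequence
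\begin{equation}
1\lra\Aff\lra T_0\lra T_\varphi\lra1, \label{T0}
\end{equation}
in which $\Aff$ is embedded into $T_0[2]=\prod R_{k_x/k}(\mu_2)$ by the
evaluation maps. It maps to (\ref{tori}), by the identity on
$T_\varphi$ and by $f\mapsto f(0)$ on $\Aff$. By Shapiro's lemma and
Lemma \ref{rank1}, a class $c$ goes to zero in $\H^2(k,T_0)$ if and
only if each $c(x)$ has the form $(a_x,b_x)$.

Suppose that $c$ is given, with $c(x)=(a_x,b_x)$. Let $\Gamma$ act on
$Q_0$ by the sum of the representations induced from the quadratic
characters of the $a_x$. This is an action by signed permutations
lifting the action on $F\setminus\{0\}$, so it defines
$\varphi:\Gamma\to N$. Then $c$ goes to zero in $\H^2(k,T_0)$, hence
$c(0)$ goes to zero in $\H^2(k,\tilde T_\varphi)$, and Lemma \ref{crit}
applies.

Conversely, let $t$ be the boundary of $\xi\in\H^1(k,T_\varphi)$. After
an extension of odd degree $\varphi(\Gamma)$ is a $2$-group. Since $N$
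has odd index in $\WW$, after a conjugation we have
$\varphi(\Gamma)\subset N$. The boundary $c$ of $\xi$ in (\ref{T0}) has
the required properties. QED

\begin{cor} \label{three-symbols}
Over a suitable extension of odd degree a Tits class of type $\EE_7$ is
a sum of three symbols.
\end{cor}
{\em Proof} A $2$-group acting on $F$ preserves a subspace
$\{0,x,y,z\}$ and fixes one of its non-zero elements, say $x$. For
$f\in\Aff$ we have $f(0)=f(x)+f(y)+f(z)$. Hence $c(0)$ equals
$c(x)+c(y)+c(z)$ or $c(x)+\cores_{k_y/k}\,c(y)$, where $[k_y:k]=2$. In
the second case the last term is the class of an algebra of degree $4$
and exponent at most $2$, which is a sum of two symbols by Albert's
theorem \cite[Thm. 16.1]{KMRT}. QED

\medskip

For the rest of the section {\it we assume that $-1$ is a square in
$k$}. We write the elements of $F$ as strings of three digits.

\begin{prop} \label{split}
Let $a,\,b,\,u,\,v\in k^*$ be such that $(a,b)=0$. Then $(a,u)+(b,v)$
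is a Tits class of type $\EE_7$.
\end{prop}
{\em Proof} Let $\Gamma$ act trivially on $F$, so that an element of
$\H^2(k,\Aff)$ is an affine map $F\to\H^2(k)$. Let $c$ be the map with
$c(0)=(a,u)+(b,v)$ whose linear part sends $100$, $010$, $001$ to
$(a,u)$, $(b,v)$, $(u,v)$, respectively. Then
$$c(100)=(b,v),\quad c(010)=(a,u),\quad c(110)=0,$$
$$c(101)=(bu,v),\quad c(011)=(av,u),\quad c(111)=(u,v).$$
Finally, $c(001)=(av,bu)+(a,b)=(av,bu)$. We conclude by Lemma
\ref{fano}. QED

\medskip

Now let $K=k(\sqrt a)$ be a quadratic field extension, with conjugation
$u\mapsto\ov u$, trace $\Tr$ and norm $\Nm$. For $u\in K^*$ let $f_u$
be the binary quadratic form $x\mapsto\Tr(ux^2)$ over $k$. Its
determinant is $a\Nm(u)$, and over $K$ it is isomorphic to
$\la u,\ov u\ra$. Define
$$\nu(u)=w_2(f_u)\in\H^2(k).$$
This is a symbol, its restriction to $K$ is $(u,\ov u)$, and it is zero
if $\Tr(u)=1$. Since $f_1=\la2,2a\ra$, we have $\nu(1)=(2,a)$. The next
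lemma is a form of the addition formula for the multiplicative
transfer, cf. \cite{K1}.

\begin{lem} \label{nu}
For $u,\,v\in K^*$ we have
$\cores_{K/k}(\ov u,v)=\nu(1)+\nu(u)+\nu(v)+\nu(uv)$.
\end{lem}
{\em Proof} The transfer $\Tr_*$ sends $I^2(K)$ to $I^2(k)$ and induces
the corestriction on Clifford invariants \cite{Ar}. Applying it to
$\la1,u,v,uv\ra$ we obtain
\begin{align*}
\cores_{K/k}(u,v)&=w_2(f_1\perp f_u\perp f_v\perp f_{uv})\\
&=\nu(1)+\nu(u)+\nu(v)+\nu(uv)+
w_2\la a,a\Nm(u),a\Nm(v),a\Nm(uv)\ra.
\end{align*}
The last term is $(\Nm(u),\Nm(v))$. By the projection formula it equals
$\cores_{K/k}(u,v)+\cores_{K/k}(\ov u,v)$. QED

\begin{prop} \label{twisted}
Assume that $(2,a)=0$. Let $b\in k^*$ and $y,\,z\in K^*$, where
$\Tr(z)=1$. Then
$$t=\cores_{K/k}(z,y)+(a,b)$$
is a Tits class of type $\EE_7$.
\end{prop}
{\em Proof} Let $\Gamma$ act on $F$ through ${\rm Gal}(K/k)$ by
exchanging the first two coordinates. The constant term, the first two
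coefficients and the last coefficient of an affine function decompose
$\Aff$ into the direct sum of $\Z/2$, the module induced from $K$, and
$\Z/2$. Hence
$$\H^2(k,\Aff)=\H^2(k)\oplus\H^2(K)\oplus\H^2(k).$$
Let $c=(t,p,r)$, where $p=(z,y)$ and $r=\nu(y)+(a,b)$. We have
$c(0)=t$. The restrictions of $t$ and $r$ to $K$ are
$t_K=(z,y)+(\ov z,\ov y)$ and $r_K=(y,\ov y)$. On the two orbits with
two elements we find
$$c(100)=t_K+p=(\ov z,\ov y),\qquad
c(101)=t_K+p+r_K=(\ov zy,\ov y).$$
At the three non-zero fixed points we have
\begin{align*}
c(110)&=t+\cores_{K/k}(p)=(a,b),\\
c(111)&=t+\cores_{K/k}(p)+r=\nu(y),\\
c(001)&=t+r=\cores_{K/k}(z,y)+\nu(y)=\nu(\ov zy).
\end{align*}
The last equality is Lemma \ref{nu} for $u=\ov z$ and $v=y$, since our
assumptions give $\nu(1)=\nu(\ov z)=0$. All these classes are symbols,
so Lemma \ref{fano} applies. QED

\section{The main theorem} \label{five}

We begin by showing that in cohomological dimension $2$ Proposition
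\ref{twisted} accounts for all classes of index $8$. In the next two
lemmas $k$ contains $\sqrt{-1}$ and ${\rm cd}_2(k)\leq2$. Then $I^3$
vanishes for $k$ and its finite extensions \cite{OVV}. It follows that
a form $q$ in $I^2(k)$ is determined by its dimension and $w_2(q)$, and
that $\lambda q\simeq q$ for all $\lambda\in k^*$. In particular,
\begin{equation}
q\perp\la\lambda\ra\ \ \text{is isotropic if}\ \ q\in I^2(k),\
\dim q>0,\ \lambda\in k^*. \label{univ}
\end{equation}
The first lemma is known, see \cite{K2}; we include its short proof.

\begin{lem} \label{kahn}
A class $t\in\H^2(k)$ of index $2^m$ is a sum of $m$ symbols.
\end{lem}
{\em Proof} Let $q\in I^2(k)$ be the anisotropic form with $w_2(q)=t$.
It is enough to prove that $\dim q\leq2m+2$, which is clear for $m=0$.
Let $m\geq1$. An extension of odd degree preserves the anisotropy of
$q$ and the index of $t$, so we can assume that $t$ has index $2^{m-1}$
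over a quadratic extension $K=k(\sqrt a)$. Write
$q=q_0\perp(\la1,a\ra\otimes q_1)$, where $q_0$ is anisotropic over
$K$. By induction $\dim q_0\leq2m$, so we are done if
$\dim q_1\leq1$. Otherwise $q$ has a $4$-dimensional subform in
$I^2(k)$, and then $\dim q=4$ by (\ref{univ}). QED

\begin{lem} \label{cd2}
Every class $t\in\H^2(k)$ of index $8$ has the form described in
Proposition \ref{twisted}.
\end{lem}
{\em Proof} We first observe that for any $d\in k^*$ any symbol $s$ can
be written as $(c,b)$, where $(c,d)=0$. This is clear if $s=0$ or $d$
is a square. Otherwise, let $\la1\ra\perp\sigma$ be the norm form of
$s$. The forms $\sigma$ and $\la1,d\ra$ are anisotropic, and their sum
is isotropic by (\ref{univ}). We can take for $c$ a common non-zero
value of these two forms.

By Lemma \ref{kahn} and this observation we can write
$$t=(c_1,b_1)+(c_2,b_2)+(a,b),\quad\text{where}\quad
(2,a)=(c_1,a)=(c_2,a)=0.$$
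Since $t$ has index $8$, $K=k(\sqrt a)$ is a quadratic extension. Set
$s=(c_1,b_1)+(c_2,b_2)$.

Next we show that $s$ is the corestriction of a symbol over $K$, cf.
\cite{PSS}. The Albert form
$$\psi=\la b_1,b_1c_1\ra\perp\la b_2,b_2c_2\ra\perp\la c_1,c_2\ra$$
is in $I^2(k)$, and $w_2(\psi)=s$. The determinants of its three
summands are norms from $K$, and so is $a$. Binary forms with the same
determinant are similar, and $f_{\lambda u}=\lambda f_u$ for
$\lambda\in k^*$. Hence
$\psi\simeq f_{u_1}\perp f_{u_2}\perp f_{u_3}$ for some $u_i\in K^*$.
The form $f_{u_1u_2u_3}$ has the same determinant as $\psi$, so it is
hyperbolic. Thus $\psi$ is Witt equivalent to
$\Tr_*\la u_1,u_2,u_3,u_1u_2u_3\ra$, and $s=\cores_{K/k}(p)$, where
$p=(u_1u_2,u_1u_3)$.

Let $\la1\ra\perp\rho$ be the norm form of $p$. Its transfer
$f_1\perp\Tr_*\rho$ is an $8$-dimensional form in $I^2(k)$ with
Clifford invariant $s$, hence it is isomorphic to
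$\psi\perp\la a,a\ra$. Since $(2,a)=0$, we have $f_1\simeq\la1,a\ra$.
Witt cancellation gives
$$\la1\ra\perp\Tr_*\rho\ \simeq\ \psi\perp\la a\ra,$$
and this form is isotropic by (\ref{univ}). Therefore, $\Tr_*\rho$
represents $1$. This means that $\rho$ represents an element $z\in K$
with $\Tr(z)=1$. Then $p=(z,y)$ for some $y\in K^*$. QED

\begin{theo} \label{main}
Let $k$ be a field of characteristic $0$. In {\rm (ii)}, {\rm (iii)}
and {\rm (iv)} assume that $-1$ is a square in $k$.

{\rm (i)} The class $t$ of the Tits algebra of a $k$-group of inner
type $\EE_6$ satisfies $t\cup t=0$.

{\rm (ii)} The class $t$ of the Tits algebra of a $k$-group of type
$\EE_7$ satisfies $\gamma(t)=0$.

{\rm (iii)} For a central division $k$-algebra $D$ of degree $4$ and
exponent $2$ the following are equivalent: {\rm (a)} $D$ is Brauer
equivalent to the Tits algebra of a $k$-group of type $\EE_7$;
{\rm (b)} $\gamma([D])=0$; {\rm (c)} $D$ is cyclic.

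{\rm (iv)} If ${\rm cd}_2(k)\leq2$, then the classes of the Tits
algebras of $k$-groups of type $\EE_7$ are exactly the elements of
$\Br(k)[2]$ of index at most $8$.
\end{theo}
{\em Proof} Parts (i) and (ii) are Theorems \ref{E6} and \ref{E7}\,(i).

(iii) By (ii), (a) implies (b). By Albert's theorem $D$ is a product of
two quaternion algebras. Its trace form is therefore the product of
their norm forms, a $4$-fold Pfister form whose invariant in $\H^4(k)$
is $\gamma([D])$. If this invariant is zero, the form is hyperbolic
\cite{OVV}. The theorem of Rost, Serre and Tignol \cite{RST} says that
when $\sqrt{-1}\in k$ the trace form of an algebra of degree $4$ is
Witt equivalent to $q_2+q_4$ for unique $2$-fold and $4$-fold Pfister
forms $q_2$ and $q_4$, and that the algebra is cyclic if and only if
$q_4$ is hyperbolic. Thus (b) implies (c).

Assume (c). Then $[D]=(a,b)_4$ is a norm residue symbol of degree $4$,
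and $(a,b)=2[D]=0$. The conic $u^2-aw^2=b$ has infinitely many
$k$-points, so we can write $b=u^2(1-av^2)$ with $u,\,v\in k^*$. The
Steinberg relation $(av^2,1-av^2)_4=0$ gives
$$[D]=2(a,u)_4+(a,1-av^2)_4=2(a,u)_4-2(v,1-av^2)_4=(a,u)+(b,v).$$
Now (a) follows from Proposition \ref{split}.

(iv) The Tits algebra has degree $56$ and exponent dividing $2$, so its
index divides $8$. Classes of index at most $2$ occur by Corollary
\ref{test}. Those of index $4$ occur by (iii), because $\H^4(k)=0$.
Those of index $8$ occur by Lemma \ref{cd2} and Proposition
\ref{twisted}. QED

\begin{cor} \label{examples}
Let $L=\C(x_1,y_1,\ldots,x_r,y_r)$, where $r=2$ or $3$, and let $D_p$
be the tensor product of the symbol algebras $(x_i,y_i)_p$ of degree
$p$, $i=1,\ldots,r$. It has exponent $p$ and index $p^r$.

{\rm (i)} $D_3$ is not Brauer equivalent to a Tits algebra of type
$\EE_6$, and $D_2$ is not Brauer equivalent to a Tits algebra of type
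$\EE_7$.

{\rm (ii)} Let $r=3$, and let $k\subset L$ be the subfield fixed by the
cyclic permutations of the indices. The $L$-algebra
$A={\rm M}_2\big((x_2,y_2)_2\otimes(x_3,y_3)_2\big)$ has degree $8$,
exponent $2$ and trivial corestriction to $k$, but it is not the Tits
algebra of a $k$-group of type ${}^3\DD_4$.

{\rm (iii)} Over $\C((z_1))\ldots((z_n))$ the Tits classes of type
$\EE_6$ (respectively, $\EE_7$) are exactly the Brauer classes of index
dividing $3$ (respectively, $2$).
\end{cor}
{\em Proof} The cohomology ring of $\C((z_1))\ldots((z_n))$ with
coefficients in $\Z/p$ is the exterior algebra on the classes of the
$z_i$. In a suitable basis of $\H^1$ an element of degree $2$ can be
written as $t=\sum_{i=1}^r e_i\wedge e_{r+i}$. If $r\geq2$, then
$t\cup t\not=0$ for $p=3$, and $\gamma(t)\not=0$ for $p=2$. Hence $t$
is not a Tits class. Algebras of index dividing $p$ do occur by
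\cite{T1}, which proves (iii). Embedding $L$ into a field of iterated
Laurent series we also obtain (i).

(ii) Write $s_i=(x_i,y_i)$. The $s_i$ are conjugate over $k$, so the
corestriction of $s_2+s_3$ is zero. A group with Tits algebra $A$
would be of inner type over $L$, and its three Tits algebras over $L$
would be the conjugates of $A$. But
$$(s_2+s_3)\cup(s_1+s_3)=s_1\cup s_2+s_1\cup s_3+s_2\cup s_3\not=0,$$
which contradicts Theorem \ref{E7}\,(ii). QED

\medskip

The bounds on the cohomological dimension that we obtain for $\EE_7$
are sharp. By Theorem \ref{main}\,(iii) every class of exponent $2$ and
index $4$ is a Tits class if $\sqrt{-1}\in k$ and
${\rm cd}_2(k)\leq3$, whereas Corollary \ref{examples}\,(i) gives a
counterexample in dimension $4$. As for index $8$, Barry \cite{Ba}
constructed, over a field of cohomological $2$-dimension $3$, an
algebra of degree $8$ and exponent $2$ which is not a product of
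quaternion algebras over any extension of odd degree. By Corollary
\ref{three-symbols} its class is not a Tits class, so Theorem
\ref{main}\,(iv) does not extend to dimension $3$. We do not know
whether every sum $t$ of three symbols with $\gamma(t)=0$ is a Tits
class of type $\EE_7$.

\end{document}
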